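\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{que}{Question}

\numberwithin{equation}{section}

\begin{document}
\title[Singular points and $k$-regularity]{On singular points and $k$-regularity of valuations and last nonzero digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

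\begin{abstract}
Let $b \geq 2$ be a base and $f$ a tuple of nonzero $p$-adic analytic functions, one for each prime $p \mid b$. Sobolewski determined for which $k$ the $b$-adic valuations and the last nonzero digits of $f(n)$ form $k$-regular sequences. We give a short proof of his entire classification. It rests on one elementary criterion for $k$-regularity of a function on the $b$-adic integers that is locally polynomial outside a finite set. The criterion gives the positive and the negative statements in all bases at once, and Cobham's theorem is not needed.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Fix an integer $k \geq 2$ and write $\N = \{0,1,2,\ldots\}$. The $k$-kernel of a sequence $(a_n)_{n \geq 0}$ with terms in an abelian group consists of the subsequences
$$ (a_{k^t n + r})_{n \geq 0}, \qquad t \in \N, \quad 0 \leq r < k^t. $$
The sequence is $k$-automatic if its $k$-kernel is finite, and $k$-regular if its $k$-kernel generates a finitely generated group. These classes go back to Cobham \cite{Cob72} and to Allouche and Shallit \cite{AS92}, respectively. A regular sequence is one that is $k$-regular for at least one $k$.

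Regularity of valuations has been studied for several families of sequences. Medina and Rowland \cite{MR15} treated the Fibonacci numbers, and Murru and Sanna \cite{MS18} treated Lucas sequences, also in composite bases. For a polynomial $f$, Bell \cite{Bel07} characterized $p$-regularity of $(\nu_p(f(n)))_{n \geq 0}$, while Medina, Moll, and Rowland \cite{MMR17} studied its periodicity. For analytic functions there is the following result.

\begin{thm}[Shu, Yao \cite{SY11}]
For a locally analytic $f \colon \Z_p \to \C_p$ that vanishes nowhere on $\N$, the sequence $(\nu_p(f(n)))_{n \geq 0}$ is $p$-regular exactly when every root of $f$ in $\Z_p$ is rational.
\end{thm}

Sobolewski \cite{Sob22} considered an arbitrary base $b$ and three functions of the base-$b$ expansion. These are the number $\nu_b$ of trailing zeros, the number $\LL_b$ left when these zeros are removed, and the block $\ell_{b,d}$ of the last $d$ digits of $\LL_b$. His main result, stated as six theorems, tells for which $k$ each of them is $k$-regular along the values of an analytic function. His proof, the only one known to us, treats prime powers separately from other bases and goes through fourteen auxiliary results \cite[Sections 6 and 7]{Sob22}. It establishes regularity, aperiodicity, and nonregularity by different arguments, and uses Cobham's theorem \cite{Cob69} to restrict the possible $k$.

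Our starting point is that all three sequences come from functions that are locally polynomial away from the roots. It therefore suffices to answer a single question.

\begin{que} \label{que:main}
Suppose that a function $F$ on the $b$-adic integers is locally polynomial outside a finite set. For which $k$ is $(F(n))_{n \geq 0}$ a $k$-regular sequence?
\end{que}

Proposition \ref{prop:criterion} answers it in terms of the singular points of $F$ and the dilations $y \mapsto F(\theta + k^t y)$ at each singular point $\theta$. The classification then comes down to two local computations, Lemmas \ref{lem:singular} and \ref{lem:dilation}. Apart from elementary algebra and topology we use only Strassman's theorem, by which a nonzero power series convergent on $\Z_p$ has finitely many roots there \cite[Theorem 4.4.6]{Gou97}.

Several ingredients come from \cite{Sob22} and are proved again here:
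\begin{itemize}
\item the replacement of $f$ by its leading terms (Proposition 6.8 there);
\item the use of the tails $(\theta - r)/k^t$ to detect rationality (Proposition 7.4 and Lemma 7.5);
\item the idea of varying which component has the least valuation (Lemma 7.1);
\item the integrality obstruction for $\LL_b$ (Lemma 7.6).
\end{itemize}
For functions with finitely many values, singular points are akin to the holes of Toeplitz sequences, which were related to automata by Fici and Shallit \cite[Theorem 11]{FS21} and by Joshi and Yassawi \cite{JY22}. What we add is the criterion itself and the direct determination of the admissible $k$.

Section \ref{sec:main} states the classification, and Section \ref{sec:regular} answers Question \ref{que:main}. In Section \ref{sec:basic} we find the singular points of our three functions. Section \ref{sec:proofs} deals with their dilations and completes the proofs.

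\section{Main results} \label{sec:main}

Fix integers $b \geq 2$ and $d \geq 1$. Write $b = b_1 \cdots b_s$, where $b_i = p_i^{l_i} > 1$ are powers of distinct primes, and put
$$ \Z_b = \Z_{p_1} \times \cdots \times \Z_{p_s}, \qquad \Q_b = \Q_{p_1} \times \cdots \times \Q_{p_s}. $$
We embed $\Q$ diagonally in $\Q_b$, so a tuple is rational when all its components equal the same rational number. For nonzero $z = (z_1,\ldots,z_s) \in \Q_b$ define
$$ \nu_{b_i}(z_i) = \left\lfloor \frac{\nu_{p_i}(z_i)}{l_i} \right\rfloor, \qquad \nu_b(z) = \min_{1 \leq i \leq s} \nu_{b_i}(z_i), \qquad \LL_b(z) = b^{-\nu_b(z)} z, $$
where $\nu_{b_i}(0) = +\infty$. Let $\ell_{b,d}(z)$ be the integer in $[0,b^d)$ congruent to $\LL_b(z)$ modulo $b^d\Z_b$.

Let $\A_b$ be the set of tuples $f = (f_1,\ldots,f_s)$ in which $f_i$ is a nonzero power series over $\Q_{p_i}$ convergent on $\Z_{p_i}$. Let $\PP_b \subset \A_b$ consist of the tuples of polynomials. Each $f \in \A_b$ acts componentwise as a map $\Z_b \to \Q_b$. Its zero set $\R_f$ is the product of the zero sets of the $f_i$, and is therefore finite.

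For $\LL_b$ only polynomials need to be considered.

\begin{prop}[{\cite[Proposition 2.2]{Sob22}}] \label{prop:polynomial}
If $f \in \A_b$ and $(\LL_b(f(n)))_{n \geq 0}$ is regular, then $f \in \PP_b$.
\end{prop}

Accordingly, in the theorems below $\varphi$ is any one of $\nu_b$, $\LL_b$, $\ell_{b,d}$, and we assume that $f \in \A_b$, with $f \in \PP_b$ when $\varphi = \LL_b$. As in \cite{Sob22}, a $k$-regular sequence is called strictly $k$-regular if it is not $k'$-regular for any $k'$ multiplicatively independent of $k$.

\begin{rem}
At the points of $\R_f$ we give $\varphi \circ f$ arbitrary integer values (compare \cite[Remark 2.2]{Sob22}). The statements on regularity hold for every such choice. In statements on periodicity the terms with $n \in \R_f$ are disregarded.
\end{rem}

Suppose first that $b = p^l$. For $\theta \in \R_f$ let $c_\theta y^{m_\theta}$ be the lowest nonzero term of the series $f(\theta + y)$, and let $\rho_\theta \in \{0,\ldots,l-1\}$ be the residue of $\nu_p(c_\theta)$ modulo $l$. With $\lambda(N)$ denoting the exponent of the group $(\Z/N\Z)^\times$, put
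$$ \R'_f = \{ \theta \in \R_f : \ l \nmid m_\theta \ \text{ or } \ \lambda(p^{ld - \rho_\theta}) \nmid m_\theta \}. $$

\begin{thm}[{\cite[Theorems 2.3, 2.5, 2.7]{Sob22}}] \label{thm:prime_power}
Let $b = p^l$. Put $\Sigma = \R'_f$ if $\varphi = \ell_{b,d}$, and $\Sigma = \R_f$ otherwise. The sequence $(\varphi(f(n)))_{n \geq 0}$ behaves as follows.
\begin{enumerate}[label={\textup{(\alph*)}}]
\item If $\Sigma = \varnothing$, it is $k$-regular for all $k \geq 2$. For $\varphi \neq \LL_b$ it is moreover periodic, with a power of $p$ as a period.
\item If $\varnothing \neq \Sigma \subset \Q$, it is strictly $p$-regular.
\item If $\Sigma \not\subset \Q$, it is not regular.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorems 2.4, 2.6, 2.8]{Sob22}}] \label{thm:several_factors}
Let $s \geq 2$. The sequence $(\varphi(f(n)))_{n \geq 0}$ behaves as follows.
\begin{enumerate}[label={\textup{(\alph*)}}]
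\item If $\R_f = \varnothing$, it is $k$-regular for all $k \geq 2$. For $\varphi \neq \LL_b$ it is moreover periodic, with a power of $b$ as a period.
\item Suppose that $\R_f$ consists of one rational point, of multiplicity $m_i$ as a root of $f_i$. When $\varphi = \LL_b$, suppose also that $m_1 = \cdots = m_s$. Then the sequence is strictly $b_1^{w_1} \cdots b_s^{w_s}$-regular, where $w_i$ are any positive integers with $m_1w_1 = \cdots = m_sw_s$.
\item In all other cases it is not regular.
\end{enumerate}
\end{thm}

For $\varphi = \ell_{b,d}$ the word ``regular'' may be replaced by ``automatic'' in both theorems, as we recall in the next section.

\begin{ex}
Take $b = 12$ and $f(x_1,x_2) = (x_1^3, x_2)$ on $\Z_2 \times \Z_3$. With $(w_1,w_2) = (1,3)$ we find that $\nu_{12}(f(n))$ and $\ell_{12,d}(f(n))$ are strictly $108$-regular, whereas $\LL_{12}(f(n))$ is not regular.
\end{ex}

\section{Preliminaries on regular sequences and singular points} \label{sec:regular}

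Call a group of sequences \emph{stable} if it is closed under the maps $(a_n)_{n \geq 0} \mapsto (a_{kn+r})_{n \geq 0}$ for $0 \leq r < k$. Since subgroups of finitely generated abelian groups are finitely generated, a sequence is $k$-regular exactly when it lies in a finitely generated stable group. The members of a finitely generated group of integer sequences are determined by their terms at finitely many fixed indices. Hence an integer sequence with finitely many values is $k$-regular exactly when it is $k$-automatic. Both facts are standard \cite{AS92}.

The ring $\Z_b$ is compact, has no isolated points, and contains $\N$ as a dense subset. The cosets of the ideals $b^T\Z_b$ form a basis of its topology. Polynomials will have coefficients in $\Q_b$. Looking at each component, we see that a polynomial is determined by its values on any nonempty open subset of $\Z_b$.

Call $F \colon \Z_b \to \Q_b$ \emph{tame} if every point outside some finite set has a neighborhood on which $F$ is a polynomial. A \emph{germ} is a $\Q_b$-valued function on a punctured neighborhood of $0$ in $\Z_b$, where two functions are identified if they agree on a smaller punctured neighborhood. The germ of $F$ at $\theta$ is $y \mapsto F(\theta + y)$. We say that $\theta$ is \emph{singular} if this is not the germ of a polynomial. For tame $F$ the set $\Sing(F)$ of singular points is finite.

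Two tame functions that agree on $\N$ agree wherever both are continuous, so they have the same germ at every point. We may therefore speak of the germs and singular points of the \emph{sequence} $(F(n))_{n \geq 0}$. The germ at a given point depends additively on the sequence.

\begin{lem} \label{lem:nonsingular}
Let $F$ be tame with $\Sing(F) = \varnothing$. After a change of its values at its points of discontinuity, $F$ is a polynomial on each coset of some ideal $b^T\Z_b$. The original sequence $(F(n))_{n \geq 0}$ is $k$-regular for all $k \geq 2$.
\end{lem}
\begin{proof}
Near each point, except perhaps at the point itself, $F$ equals a polynomial. Correcting the finitely many exceptional values makes $F$ locally polynomial everywhere, and compactness gives $T$. Hence, for some finite $C \subset \Q_b$ and $N \geq b^T$, the original sequence lies in the group generated by
$$ c\, n^j \, \mathbf{1}_{n \equiv a \ (\mathrm{mod}\ b^T)} \quad \text{and} \quad c\, \mathbf{1}_{n = a} \qquad (c \in C, \ 0 \leq a,j \leq N). $$
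This group is stable for every $k$.
\end{proof}

For $\theta \in \Z_b$ let $\Gamma_k(\theta)$ be the group generated by the germs $y \mapsto F(\theta + k^t y)$ with $t \in \N$. Our criterion reads as follows.

\begin{prop} \label{prop:criterion}
Let $F$ be tame with $\Sigma = \Sing(F) \neq \varnothing$. The sequence $(F(n))_{n \geq 0}$ is $k$-regular if and only if the following three conditions hold:
\begin{enumerate}[label={\textup{(\roman*)}}]
\item every prime factor of $k$ divides $b$;
\item $\Sigma \subset \Q$;
\item $\Gamma_k(\theta)$ is finitely generated for each $\theta \in \Sigma$.
\end{enumerate}
\end{prop}
\begin{proof}
The $k$-kernel consists of the tame functions $F_{t,r}(x) = F(k^t x + r)$, $0 \leq r < k^t$, restricted to $\N$. Let $W$ be the group that it generates. For $\omega \in \Z_b$ we have
\begin{equation} \label{eq:germ}
F_{t,r}(\omega + y) = F(\theta + k^t y), \qquad \text{where } \theta = k^t \omega + r.
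\end{equation}
Multiplication by $k^t$ is a linear homeomorphism of $\Q_b$, so $\omega$ is singular for $F_{t,r}$ exactly when $\theta \in \Sigma$. Thus the singular points of all members of $W$ together form the set
$$ \Omega = \Z_b \cap \left\{ \frac{\theta - r}{k^t} : \ \theta \in \Sigma, \ t \in \N, \ 0 \leq r < k^t \right\}. $$

\emph{Step 1: $\Omega$ is finite if and only if \textup{(i)} and \textup{(ii)} hold.}
Write $k = k_1k_2$, where $k_2$ is the largest divisor of $k$ coprime to $b$. Then $\Z_b/k^t\Z_b = \Z/k_1^t\Z$. For given $\theta$ and $t$, there are thus exactly $k_2^t$ values of $r$ with $(\theta - r)/k^t \in \Z_b$, and they give distinct points. If $\Omega$ is finite, it follows that $k_2 = 1$. Moreover, each $\theta \in \Sigma$ then satisfies an equation $(\theta - r)/k^t = (\theta - r')/k^{t'}$ with $t \neq t'$, so it is rational.

Conversely, assume (i) and (ii), and let $q$ be a common denominator of $\Sigma$. Every $\omega \in \Omega$ is rational, with $q\omega \in \Z[1/k] \cap \Z_b = \Z$ and $|\omega| \leq 1 + \max_{\theta \in \Sigma} |\theta|$. So $\Omega$ is finite.

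\emph{Step 2: necessity.}
Let $W$ be finitely generated. Each point of $\Omega$ is singular for one of the generators, so $\Omega$ is finite, which gives (i) and (ii). By \eqref{eq:germ} and the count in Step 1, each generator of $\Gamma_k(\theta)$ is the germ of a member of $W$ at a point of $\Omega$. Hence $\Gamma_k(\theta)$ lies in a sum of $|\Omega|$ homomorphic images of $W$, which gives (iii).

\emph{Step 3: sufficiency.}
Assume (i)--(iii), so that $\Omega$ is finite. Let $\gamma$ be the homomorphism sending a member of $W$ to the list of its germs at the points of $\Omega$, each taken modulo germs of polynomials. By \eqref{eq:germ}, every nonzero entry of $\gamma(F_{t,r})$ comes from a group $\Gamma_k(\theta)$ with $\theta \in \Sigma$. So $\gamma(W)$ is finitely generated. Choose $T$ such that $\gamma(W) = \gamma(V)$, where $V$ is generated by the $F_{t,r}$ with $t \leq T$.

For each $r < k^{T+1}$ we then have $F_{T+1,r} \in P_r + V$ with $P_r \in \ker \gamma$. The sequence $P_r$ has no singular points, so by Lemma \ref{lem:nonsingular} it lies in a finitely generated stable group $V_r$. The group $V + \sum_r V_r$ is finitely generated, stable, and contains $(F(n))_{n \geq 0}$.
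\end{proof}

\section{Local properties of valuations and last nonzero digits} \label{sec:basic}

The equality $\nu_b(z) = v$ means that $z \in b^v\Z_b \setminus b^{v+1}\Z_b$. Consequently, $\nu_b$ and $\ell_{b,d}$ are locally constant on $\Q_b \setminus \{0\}$, and for $\alpha \in \Z$ and a unit $\varepsilon \in \Z_b^\times$ we have
\begin{equation} \label{eq:scaling}
\nu_b(b^\alpha \varepsilon z) = \alpha + \nu_b(z), \qquad \LL_b(b^\alpha \varepsilon z) = \varepsilon \LL_b(z).
\end{equation}
From now on $F = \varphi \circ f$, with $\varphi$ and $f$ as in the theorems. Outside $\R_f$ this function is locally constant if $\varphi \neq \LL_b$, and locally of the form $b^{-v}f$ if $\varphi = \LL_b$. So $F$ is tame and $\Sing(F) \subset \R_f$.

Given $\theta \in \R_f$, let $c_i y_i^{m_i}$ be the lowest nonzero term of $f_i(\theta_i + y_i)$, and put
$$ h(y) = (c_1y_1^{m_1}, \ldots, c_sy_s^{m_s}). $$
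Then $f(\theta + y) = g(y)h(y)$, where $g(y) \in 1 + b^d\Z_b$ for $y$ near $0$. By \eqref{eq:scaling}, all nonzero $y$ in some ideal $b^N\Z_b$ satisfy
\begin{equation} \label{eq:leading}
\nu_b(f(\theta + y)) = \nu_b(h(y)), \qquad \ell_{b,d}(f(\theta + y)) = \ell_{b,d}(h(y)).
\end{equation}

\begin{lem} \label{lem:singular}
If $s = 1$ and $\varphi = \ell_{b,d}$, then $\Sing(F) = \R'_f$. In all other cases $\Sing(F) = \R_f$.
\end{lem}
\begin{proof}
Let $\theta \in \R_f$, and first let $\varphi = \LL_b$. A polynomial equal to $F$ on a punctured neighborhood of $\theta$ would agree with some $b^{-v}f$ on a nonempty open set, and hence everywhere. Then $F(x) \to 0$ as $x \to \theta$, which is impossible because $F(x) \notin b\Z_b$ for $x \notin \R_f$.

For the other two functions the same reasoning shows that $\theta$ is nonsingular exactly when the germ $\varphi(h(y))$ is constant. The germ $\nu_b(h(y))$ is unbounded. If $s \geq 2$ and $y_i$ is the only nonzero component of $y$, then $\ell_{b,d}(h(y))$ is divisible by every $b_j$ except $b_i$. So this germ is not constant either.

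Finally, let $b = p^l$, $\varphi = \ell_{b,d}$, and $h(y) = cy^m$. Write $y = p^t \varepsilon$ with $\varepsilon \in \Z_p^\times$. The $p$-adic valuation of $\ell_{b,d}(h(y))$ is the residue of $\nu_p(c) + mt$ modulo $l$, so the germ is not constant if $l \nmid m$. If $l \mid m$, then $\LL_b(h(y)) = \varepsilon^m \LL_b(c)$ by \eqref{eq:scaling}, and $\nu_p(\LL_b(c)) = \rho_\theta$. In this case the germ is constant exactly when $\varepsilon^m \equiv 1 \pmod{p^{ld - \rho_\theta}}$ for all units $\varepsilon$, that is, when $\lambda(p^{ld - \rho_\theta}) \mid m$.
\end{proof}

\section{Proofs for an arbitrary base} \label{sec:proofs}

It remains to decide when condition (iii) of Proposition \ref{prop:criterion} holds. We keep the notation of Section \ref{sec:basic}.

\begin{lem} \label{lem:dilation}
Let $\theta \in \R_f$, suppose that every prime factor of $k$ divides $b$, and put $\alpha_i = m_i \nu_{p_i}(k)/l_i$. The group $\Gamma_k(\theta)$ is finitely generated if and only if $\alpha_1 = \cdots = \alpha_s$ and, when $\varphi = \LL_b$, also $m_1 = \cdots = m_s$.
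\end{lem}
\begin{proof}
For $e \geq 1$, the group $\Gamma_k(\theta)$ is the sum of the images of its subgroup $\Gamma_{k^e}(\theta)$ under the substitutions $y \mapsto k^j y$, $0 \leq j < e$. We may therefore replace $k$ by a power and assume that all $\alpha_i$ are integers. Put $G_t(y) = F(\theta + k^t y)$.

\emph{Case 1: all $\alpha_i$ have the same value $\alpha$.}
Then $\alpha > 0$ and $h(ky) = b^\alpha \varepsilon h(y)$, where $\varepsilon = b^{-\alpha}(k^{m_1},\ldots,k^{m_s})$ is a unit of $\Z_b$. We apply \eqref{eq:scaling} and \eqref{eq:leading}. For $\varphi = \nu_b$ we get $G_t = G_0 + t\alpha$. For $\varphi = \ell_{b,d}$ we get $G_t = \varepsilon^t G_0 \bmod b^d$, so there are only finitely many germs $G_t$. In both cases $\Gamma_k(\theta)$ is finitely generated.

For $\varphi = \LL_b$ write $f(\theta + y) = \sum_{j \in J} A_j y^j$, with $J$ finite and $A_j \in \Q_b$ nonzero. Then
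\begin{equation} \label{eq:eigen}
G_t(y) = b^{-\nu_b(h(y))} \sum_{j \in J} \left( \frac{k^j}{b^\alpha} \right)^{t} A_j y^j.
\end{equation}
If $k^j/b^\alpha \in \Z$ for all $j \in J$, then $\Gamma_k(\theta)$ lies in the group generated by the $|J|$ germs $b^{-\nu_b(h(y))} A_j y^j$. Conversely, if $\Gamma_k(\theta)$ is finitely generated, then some $G_T$ is an integer combination of $G_0, \ldots, G_{T-1}$. Comparing coefficients in \eqref{eq:eigen} shows that each rational number $k^j/b^\alpha$, $j \in J$, is a root of a monic integer polynomial, and so is an integer.

The least element of $J$ is $\mu = \min_i m_i$, so finite generation is equivalent to $b^\alpha \mid k^\mu$. Since $\nu_{p_i}(b^\alpha) = m_i \nu_{p_i}(k) > 0$, this holds exactly when $m_i = \mu$ for all $i$.

\emph{Case 2: the $\alpha_i$ are not all equal, say $\alpha_1 > \alpha_2$.}
We show that $\Gamma_k(\theta)$ is not finitely generated. If it were so for $\LL_b$, the germs $G_t$ would have finitely many reductions modulo $b^d$, and it would be so for $\ell_{b,d}$ too. We may thus assume that $\varphi \neq \LL_b$.

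For $y = (y_1,y_2,0,\ldots,0)$ with $y_1$ and $y_2$ nonzero, put
$$ y' = (y_1,0,\ldots,0), \qquad \delta(y) = \nu_{b_2}(c_2y_2^{m_2}) - \nu_{b_1}(c_1y_1^{m_1}). $$
If $\delta(y) \geq d$, the second component of $h(y)$ affects neither $\nu_b$ nor $\ell_{b,d}$, so $\varphi(h(y)) = \varphi(h(y'))$. If $\delta(y) < 0$, then $\varphi(h(y)) \neq \varphi(h(y'))$. Indeed, in that case $\nu_b(h(y)) < \nu_b(h(y'))$, and $b_2$ divides $\ell_{b,d}(h(y'))$ but not $\ell_{b,d}(h(y))$. We also have
$$ \delta(k^t y) = \delta(y) - t(\alpha_1 - \alpha_2). $$

Given $T$, choose $y$ with $\delta(k^T y) \geq d$, and then $u$ with $\delta(k^u y) < 0$. Multiplying $y_1$ by $b_1^{m_2}$ and $y_2$ by $b_2^{m_1}$ leaves $\delta(y)$ unchanged. So there are such $y$ arbitrarily close to $0$, all with the same $u$. Once $y$ is close enough to $0$, \eqref{eq:leading} gives
$$ G_t(y) = G_t(y') \quad \text{for } 0 \leq t \leq T, \qquad G_u(y) \neq G_u(y'). $$
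Hence the germ $G_u$ is not an integer combination of $G_0,\ldots,G_T$. As $T$ was arbitrary, $\Gamma_k(\theta)$ is not finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime_power}]
By Lemma \ref{lem:singular} we have $\Sigma = \Sing(F)$. Part (a) follows from Lemma \ref{lem:nonsingular}. For $\varphi \neq \LL_b$ the polynomials in that lemma are constants, because $F$ is locally constant outside $\R_f$, and so $b^T$ is a period.

Now let $\Sigma \neq \varnothing$. The conditions of Lemma \ref{lem:dilation} always hold when $s = 1$. By Proposition \ref{prop:criterion}, the sequence is therefore $k$-regular exactly when $\Sigma \subset \Q$ and $k$ is a power of $p$. This proves (b) and (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:several_factors}]
Here $\Sing(F) = \R_f$, and (a) follows as before. Let $\R_f \neq \varnothing$. If this product set contains two distinct rational points $\theta$ and $\theta'$, it also contains $(\theta',\theta,\ldots,\theta) \notin \Q$. So by Proposition \ref{prop:criterion} the sequence is not regular unless $\R_f$ is a single rational point. When $\varphi = \LL_b$, Lemma \ref{lem:dilation} shows that the $m_i$ must also be equal. This proves (c).

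Under the assumptions of (b), the same two results show that the sequence is $k$-regular exactly when $k = p_1^{e_1} \cdots p_s^{e_s}$ with $m_ie_i/l_i$ independent of $i$. This says that $(e_1,\ldots,e_s)$ is proportional to $(l_1w_1,\ldots,l_sw_s)$, or equivalently, that $k$ and $b_1^{w_1} \cdots b_s^{w_s}$ are multiplicatively dependent.
\end{proof}

For completeness we also prove Proposition \ref{prop:polynomial}, which was not used above. The argument is essentially the one in \cite{Sob22}.

\begin{proof}[Proof of Proposition \ref{prop:polynomial}]
Choose $a \in \N \setminus \R_f$ and $N$ such that $\nu_b \circ f$ is finite and constant on $a + b^N\Z_b$. The sequences $(\LL_b(f(a + k^t n)))_{n \geq 0}$ with $k^t > a$ belong to the $k$-kernel, so $k$-regularity gives a nontrivial linear relation among them, with coefficients $\beta_t \in \Z$. We restrict it to $n \in b^N\N$, cancel the common power of $b$, and use density to get
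$$ \sum_t \beta_t f(a + k^t y) = 0 \qquad \text{for all } y \in b^N\Z_b. $$
Writing $f(a + y) = \sum_j A_j y^j$, we obtain $A_j \sum_t \beta_t k^{jt} = 0$ for all $j$. The nonzero polynomial $\sum_t \beta_t X^t$ has finitely many roots, so $A_j = 0$ for all large $j$.
\end{proof}

\end{document}
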